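# Marginal stability of majority dynamics on trees and of spin glass quenches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voters on an infinite tree of degree $k$ start from independent opinions, and each of them, at random times, adopts the opinion of most of its neighbors. We describe the state in which this process gets stuck. The fraction of voters whose local majority has margin at most $m$ is of order $m^2/k$, for $m$ between orders $\sqrt{\log k}$ and $\sqrt k$, with constants independent of $k$. This is the linear pseudogap, or marginal stability, that physicists predict for a spin glass after a quench.

The law is universal. It holds for every nonconstant locally stable configuration that a local rule can produce on the tree. It also holds for the approximate local optima of the Sherrington–Kirkpatrick model found by any overlap concentrated algorithm. The proof uses an entropic form of the cavity method that remains valid at infinite time.

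## 1. Introduction

### 1.1. The majority process

Let $\mathbb T_k$ be the infinite regular tree of degree $k\ge3$. We write $o$ for a fixed vertex and $\partial i$ for the set of neighbors of $i$. Given spins $\sigma_i\in\{-1,+1\}$, the *local field* at $i$ is
$$h_i=\sum_{j\in\partial i}\sigma_j .$$
We call $|h_i|$ the *margin* of $i$, and say that $i$ is *unstable* if $\sigma_ih_i<0$.

In the asynchronous majority process, the initial spins are i.i.d. with mean $\theta\in[0,1]$, and each vertex carries a Poisson clock of rate one. When the clock at $i$ rings, $\sigma_i$ is set to $\operatorname{sign}(h_i)$, or to a fair coin if $h_i=0$. This is zero-temperature Glauber dynamics. For $\theta=0$ it is also the quench of a spin glass. Indeed, on a tree, couplings $\pm1$ can be absorbed into the spins without changing the margins or the initial law.

Kanoria and Montanari [14] studied the synchronous version and asked which biases $\theta$ lead to consensus. Their dynamic cavity method describes a bounded number of steps as $k\to\infty$. The outcome, however, depends on the state in which the process gets stuck at infinite time, and on how easily that state gives way. The basic measure of this is the number of vertices with a small margin.

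Independent spins have $\mathbb P(|h_o|\le m)\asymp m/\sqrt k$. A robustly stable state would have no margins below some multiple of $\sqrt k$. The physics literature predicts that the dynamics selects neither, and that
$$\mathbb P(|h_o|\le m)\asymp \frac{m^2}{k}.\tag{1.1}$$
The density of margins then vanishes linearly at zero, whence the name *linear pseudogap*. Such a state is at the edge of stability on every scale. Flipping a fraction $q$ of the spins at random moves a typical field by $\sqrt{kq}$, and by (1.1) this overturns another fraction of order $q$.

We prove (1.1). The proof uses almost nothing about the update rule, and it extends to the Sherrington–Kirkpatrick (SK) model, for which the prediction was first made.

### 1.2. Preliminary remarks

Let $(x_i)$ be i.i.d. labels on the vertices. A *factor* is a process $(\xi_i)$ obtained from the labels by a measurable map that commutes with the automorphisms of $\mathbb T_k$. Factors are the outputs of local rules and their limits. The configuration $\sigma(t)$ is a factor: let $x_i$ contain the clock and coins of $i$, and a uniform variable that determines $\sigma_i(0)$. In this construction $\sigma(t)$ is nondecreasing in $\theta$.

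The next two facts are standard. We recall their proofs in Appendix A.

**Lemma 1.1.** *For all $k$ and $\theta$, $\mathbb P(\sigma_o(t)h_o(t)<0)\to0$ as $t\to\infty$. If $k$ is odd, every spin flips finitely often, and the limit $\sigma(\infty)$ is a factor with no unstable vertex.*

**Lemma 1.2.** *A $\{\pm1\}$-valued factor with no unstable vertex is either constant or satisfies $|\mathbb E\sigma_o|\le4/\sqrt k$.*

### 1.3. Organization of the paper

Section 2 states the results and Section 3 discusses earlier work. Section 4 develops the method and proves the theorem on trees. Section 5 treats the SK model. Section 6 contains the applications to consensus and to synchronous updates.

## 2. Results

The results are:

1. A cavity inequality valid at all times (Lemma 2.1).
2. The linear pseudogap on trees (Theorem 2.2 and Corollary 2.3).
3. Consequences for consensus and for the synchronous process (Theorem 2.4 and Proposition 2.5).
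4. The linear pseudogap in the SK model (Theorem 2.6).

Entropies $\mathsf H$ are in nats. We put $\ell(x)=x\log(e/x)$, with $\ell(0)=0$. In this section $c,C>0$ are universal constants.

### 2.1. The cavity inequality

Let $(U_i)$ be i.i.d. uniform on $[0,1]$ and independent of the labels. For $u\in[0,1]$, let $\mathcal F_u$ be generated by all the $U_i$ and by those labels $x_i$ with $U_i\le u$.

**Lemma 2.1.** *For every factor $\xi$ with finitely many values and every $u$,*
$$\sum_{j\in\partial o}\mathsf H(\xi_j\mid\mathcal F_u)-\mathsf H(\xi_{\partial o}\mid\mathcal F_u)\le \mathsf H(\xi_o\mid\mathcal F_u).$$

The left side is the expected relative entropy of the conditional law of $\xi_{\partial o}$ with respect to the product of its marginals. So the $k$ neighbors are conditionally independent, up to the entropy of a single spin. The proof is in Appendix B.

### 2.2. The pseudogap on trees

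**Theorem 2.2.** *Let $\sigma$ be a $\{\pm1\}$-valued factor on $\mathbb T_k$ with $|\mathbb E\sigma_o|\le1/2$, and let $\delta=\mathbb P(\sigma_oh_o<0)$. If $C(\log k+k\,\ell(\delta))\le m^2\le k$ and $m>0$, then*
$$c\,\frac{m^2}{k}\le\mathbb P(|h_o|\le m)\le C\,\frac{m^2}{k}.\tag{2.1}$$

The constants do not depend on the degree, the rule, or its running time. Lemmas 1.1 and 1.2 give the following at once, after enlarging $C$.

**Corollary 2.3.** *Consider the majority process, and let $\sqrt{C\log k}\le m\le \sqrt k$.*

*(a) If $\theta=0$, then $\sigma(t)$ satisfies (2.1) for all large $t$.*

*(b) If $k$ is odd, then for every $\theta$ either the process reaches consensus or its final state $\sigma(\infty)$ satisfies (2.1).*

### 2.3. Consensus and the synchronous process

Lemma 1.2 leaves room for a final bias of order $k^{-1/2}$. Marginal stability shows that a much smaller bias already brings down the whole state.

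**Theorem 2.4.** *Let $k$ be odd and $\theta\in[0,1]$. Either $\sigma(\infty)\equiv+1$ almost surely, or $\mathbb E\sigma_o(\infty)\le C(\log k)/k$.*

In the synchronous process of [14] all vertices update at each integer time. For odd $k$, the configurations at even and odd times converge almost surely [4]. The limits are factors $\sigma^0,\sigma^1$ with $\sigma_i^a=\operatorname{sign}\sum_{j\in\partial i}\sigma_j^{1-a}$. Theorem 2.2 does not cover such two-cycles, and we obtain only a lower bound.

**Proposition 2.5.** *Let $k$ be odd, $\theta=0$, and $\sqrt{C\log^3k}\le m\le\sqrt k$. Then*
$$\max_{a\in\{0,1\}}\mathbb P\Big(\Big|\sum_{j\in\partial o}\sigma^a_j\Big|\le m\Big)\ge \frac{c\,m^2}{k\log^2k}.$$

We do not decide whether the consensus threshold is positive for every odd $k$.

### 2.4. The Sherrington–Kirkpatrick model

Let $J$ be a symmetric $N\times N$ matrix with zero diagonal and independent $\mathcal N(0,1/N)$ entries above it. The local fields of $\sigma\in\{\pm1\}^N$ are $h=J\sigma$. An *algorithm* is a sequence of measurable maps $\sigma=\mathcal A_N(J,x)\in\{\pm1\}^N$, where the seed $x$ is independent of $J$.

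Let $J^0,W^1,W^2,\dots$ be independent copies of $J$. For $\varepsilon\in[0,1]$ define
$$J^a=\sqrt{1-\varepsilon}\,J^0+\sqrt\varepsilon\,W^a,\qquad \sigma^a=\mathcal A_N(J^a,x),\qquad a\ge1.\tag{2.2}$$
In the spirit of [12], we call the algorithm *overlap concentrated* if
$$\sup_{\varepsilon\in[0,1]}\operatorname{Var}\big(N^{-1}\langle\sigma^1,\sigma^2\rangle\big)\to0\quad\text{as }N\to\infty.$$
By Gaussian concentration, this includes every map into $[-1,1]^N$ that is $O(1)$-Lipschitz in the entries of $\sqrt NJ$, followed by randomized rounding. Let $I$ be an independent uniform element of $\{1,\dots,N\}$.

**Theorem 2.6.** *Let $\sigma$ be the output of an overlap concentrated algorithm, and let $\delta=\limsup_N\mathbb P(\sigma_Ih_I<0)$. For every $\gamma\in(0,1]$ with $\gamma^2\ge C\ell(\delta)$,*
$$c\gamma^2\le\liminf_{N\to\infty}\mathbb P(|h_I|\le\gamma)\le\limsup_{N\to\infty}\mathbb P(|h_I|\le\gamma)\le C\gamma^2 .$$

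Thus these algorithms can reach neither local optima with a gap nor local optima with a flat density of fields near zero.

The theorem applies to the following greedy quench. Divide the spins into $B$ blocks whose sizes differ by at most one. A *sweep* visits the blocks in order and sets $\sigma_i=\operatorname{sign}(h_i)$ simultaneously within the visited block. Let $\sigma(t)$ be the state after $t$ sweeps from the all-plus configuration. By gauge symmetry, a random start gives the same law of margins.

**Proposition 2.7.** *For fixed $B$ and $t$, the algorithm $\sigma(t)$ is overlap concentrated. Moreover,*
$$\lim_{B,T\to\infty}\ \limsup_{N\to\infty}\ \frac1T\sum_{t<T}\mathbb P\big(\sigma_I(t)h_I(t)<0\big)=0 .$$

The proof is in Appendix C. We do not prove overlap concentration for single-spin updates in the SK model.

## 3. Related work

Consensus thresholds on trees were studied by Howard [11], Caputo and Martinelli [5], Kanoria and Montanari [14], and Damron and Sen [7]. These works do not address the distribution of margins in the final state at large degree.

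The linear pseudogap goes back to Thouless, Anderson and Palmer [21], who were concerned with equilibrium, and to stability arguments such as that of Palmer and Pond [18]. Simulations find the same law far from equilibrium, both along the hysteresis loop [19] and after a quench [9, 22]. By contrast, a uniformly chosen metastable state is predicted to have no pseudogap [9]. Müller and Wyart [16] review the subject and argue that the dynamics should saturate the stability bound. These arguments are not rigorous. Our results concern the states selected by dynamics and algorithms, and use no information about the Gibbs measure.

The closest rigorous result is due to Huang and Sellke [13]. Gapped local optima of the SK model exist [8, 15], and were conjectured to be hard to find [1, 15]. Huang and Sellke proved that, for each $\gamma>0$, Lipschitz and low-degree algorithms leave some positive fraction of spins with $\sigma_ih_i<\gamma$. We take from them the idea that an output which moves continuously under noise cannot be gapped. For overlap concentrated algorithms, Theorem 2.6 shows that the fraction is at least of order $\gamma^2$, and adds the matching upper bound. It does not cover their low-degree class. To our knowledge, the exponent had not been established for any quench dynamics.

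Entropy inequalities for factors on trees were developed in [2, 20], among other works. Lemma 2.1 is a conditional version of such an inequality, and its proof is the random-order argument of Csóka, Harangi and Virág [6]. Conditionally independent copies of a local algorithm appear in [20]. Our contribution is to use the conditional inequality on the scale of the undecided spins, together with a bootstrap that removes all logarithmic losses.

## 4. The entropic cavity method and proof of Theorem 2.2

### 4.1. Notation

Write $\mathsf D(\mu\|\nu)$ for relative entropy. If $D=\mathsf D(\mu\|\nu)$, the variational formula gives
$$\int\varphi\,d\mu\le D+\int(e^\varphi-1)\,d\nu.\tag{4.1}$$
In particular, for an event $E$ and $t\ge0$,
$$t\,\mu(E)\le D+e^t\nu(E).\tag{4.2}$$
The Hellinger bound $(\sqrt{\mu(E)}-\sqrt{\nu(E)})^2\le D$ gives
$$\mu(E)\le2\nu(E)+2D,\qquad \nu(E)\le2\mu(E)+2D.\tag{4.3}$$

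On $[0,1]$ the function $\ell$ is increasing, concave and subadditive. It dominates both $x$ and the binary entropy of $x$. Also
$$\ell(x)\le x\log(1/w)+w\qquad\text{for all }w>0.\tag{4.4}$$

### 4.2. Cavity representations

In this subsection $(\sigma,h)$ is any random element of $\{\pm1\}\times\mathbb R$, and $\delta=\mathbb P(\sigma h<0)$. Given a $\sigma$-field $\mathcal F$, let $\mu$ be the conditional law of $h$, and let
$$\pi=\min_{s=\pm1}\mathbb P(\sigma=s\mid\mathcal F).$$

**Definition 4.1.** The pair has an *$(A,\eta)$-representation at scale $\gamma$* if it can be realized together with a $\sigma$-field $\mathcal F$, an event $\mathcal B\in\mathcal F$, an $\mathcal F$-measurable real $\bar h$, and an $\mathcal F$-measurable probability measure $\nu$ on $\mathbb R$, such that:

(i) $\mathbb E\operatorname{Var}(\sigma\mid\mathcal F)=\gamma^2$.

(ii) $\mathbb E\,\mathsf D(\mu\|\nu)\le2\,\mathbb E\ell(\pi)$.

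(iii) $\mathbb P(\mathcal B)\le\eta\gamma^2$. Outside $\mathcal B$, the measure $\nu$ is the law of $\bar h+\gamma Z$, where $\mathbb Ee^{|Z|}\le A$ and $Z$ is within Kolmogorov distance $\eta$ of a centered Gaussian of variance at least $1/4$. The law of $Z$ may depend on $\mathcal F$.

**Proposition 4.2.** *For all $A\ge1$ and $\gamma_1\in(0,1]$ there are $\eta,c>0$ and $C\ge1/\gamma_1$ with the following property. Suppose that $0<\gamma_0\le\gamma_1$, that $\ell(\delta)\le\eta\gamma_0^2$, and that $(\sigma,h)$ has an $(A,\eta)$-representation at every scale in $[\gamma_0,\gamma_1]$. Then*
$$c\gamma^2\le\mathbb P(|h|\le\gamma)\le C\gamma^2\qquad\text{for }C\gamma_0\le\gamma\le1 .$$

#### 4.2.1. Basic intuition

Reveal information until a fraction $\gamma^2$ of the spins remains undecided. If the neighbors of a vertex were conditionally independent, its normalized field would still fluctuate by about $\gamma$. The undecided spins would then be those with fields of order at most $\gamma$, so that $\mathbb P(|h|\le\gamma)\asymp\gamma^2$.

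Independence does fail, because neighbors react to the spin between them. Condition (ii) limits the failure to the conditional entropy $\mathbb E\ell(\pi)$. This could exceed $\gamma^2$ by a logarithm, if the uncertainty were spread thinly over many spins. But thin spreading requires many small fields, and the number of small fields is in turn bounded by the entropy. Comparing the two bounds over all scales closes the argument.

#### 4.2.2. The actual proof

Below, $C$ denotes constants that depend only on $A$ and $\gamma_1$. The value of $\eta\le1/16$ is chosen in Step 3.

Let $F(\gamma)=\mathbb P(|h|\le\gamma)$. Let $K\ge1$ be the least number with $F(\gamma)\le K\gamma^2$ for all $\gamma\ge\gamma_0$. It is finite because $\gamma_0>0$.

Fix $\gamma\in[\gamma_0,\gamma_1]$ and a representation at this scale. Put
$$D=\mathsf D(\mu\|\nu),\qquad d=\mathbb P(\sigma h<0\mid\mathcal F),\qquad z=|\bar h|/\gamma,$$
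$$\Lambda=\gamma^{-2}\,\mathbb E\ell(\pi),\qquad K'=K+\Lambda+1 .$$
Write $\mathbb P'$ and $\mathbb E'$ for probability and expectation restricted to $\mathcal B^c$, without normalization. Since $\operatorname{Var}(\sigma\mid\mathcal F)=4\pi(1-\pi)$, we have
$$\gamma^2/4\le\mathbb E\pi\le\gamma^2/2,\qquad \mathbb ED\le2\Lambda\gamma^2,\qquad \mathbb Ed=\delta\le\eta\gamma^2 .$$
Outside $\mathcal B$, for every $r\ge0$,
$$\nu(|h-\bar h|\ge r\gamma)\le Ae^{-r}.\tag{4.5}$$

*Step 1: the law of $z$.* Let $j\ge1$ and $r=\log(2A)$. On $\mathcal B^c\cap\{z\le j\}$, (4.5) gives $\nu(|h|\le(j+r)\gamma)\ge1/2$. By (4.3), $1\le4\mu(|h|\le(j+r)\gamma)+4D$ on this event. Taking expectations,
$$\mathbb P'(z\le j)\le4F((j+r)\gamma)+8\Lambda\gamma^2\le CK'j^2\gamma^2 .$$
Integration by parts yields
$$\mathbb E'(1+z)^{-3}+\mathbb E'e^{-z/2}\le CK'\gamma^2.\tag{4.6}$$

*Step 2: the entropy is at most logarithmic in $K$.* Let $s=+1$ if $\bar h\ge0$, and $s=-1$ otherwise. Observe that
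$$\sigma\ne s\ \text{ and }\ \sigma h\ge0\quad\Longrightarrow\quad|h-\bar h|=|h|+|\bar h|.\tag{4.7}$$
Define $\tilde\pi=\min\{\pi,\ \mu(|h-\bar h|\ge|\bar h|)\}$. Since $\pi\le\mathbb P(\sigma\neq s\mid\mathcal F)$, (4.7) gives $0\le\pi-\tilde\pi\le d$. By subadditivity and Jensen's inequality,
$$\mathbb E\ell(\pi)\le\mathbb P(\mathcal B)+\ell(\delta)+\mathbb E'\ell(\tilde\pi)\le2\eta\gamma^2+\mathbb E'\ell(\tilde\pi).$$

Outside $\mathcal B$, (4.2) with $t=z/2$ and (4.5) give $\tilde\pi z/2\le D+Ae^{-z/2}$. Hence $\mathbb E'[\tilde\pi z]\le CK'\gamma^2$ by (4.6).

Apply (4.4) with $w=(1+z)^{-3}/K'$, and use $\log(1+z)\le\log K'+(1+z)/K'$. This gives
$$\mathbb E'\ell(\tilde\pi)\le4\,\mathbb E'\tilde\pi\,\log K'+\frac{3\,\mathbb E'[\tilde\pi(1+z)]+\mathbb E'(1+z)^{-3}}{K'}\le(4\log K'+C)\gamma^2 .$$
Thus $\Lambda\le C+4\log(K+\Lambda+1)$. Since $\Lambda$ is finite,
$$\Lambda\le C\log(K+1).\tag{4.8}$$

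*Step 3: the upper bound.* Let $L\ge1$. On $\mathcal B^c\cap\{z>L\}$, (4.3) and (4.5) give $\mu(|h|\le\gamma)\le2Ae^{1-z}+2D$. By (4.6),
$$\mathbb E'\big[\mu(|h|\le\gamma);\,z>L\big]\le Ce^{-L/2}K'\gamma^2+4\Lambda\gamma^2 .$$
Fix $L$ so that $Ce^{-L/2}\le1/2$ in this display. Let $a=\Phi(-2L)/2$, where $\Phi$ is the normal distribution function, and take $\eta=\min(a,1/16)$.

On $\mathcal B^c\cap\{z\le L\}$, condition (iii) gives $\nu(h>0)\ge a$ and $\nu(h<0)\ge a$. By (4.3), both events have $\mu$-probability at least $a/2-D$. Hence $\pi\ge a/2-D-d$ there, and
$$\mathbb P'(z\le L)\le\frac2a\,\mathbb E[\pi+D+d]\le C(1+\Lambda)\gamma^2 .$$
Adding the two contributions and $\mathbb P(\mathcal B)$, and using (4.8),
$$F(\gamma)/\gamma^2\le K/2+C\log(K+1).$$
This holds for every $\gamma\in[\gamma_0,\gamma_1]$. For $\gamma>\gamma_1$ we have $F(\gamma)/\gamma^2\le\gamma_1^{-2}$. Therefore
$$K\le\max\{\gamma_1^{-2},\ K/2+C\log(K+1)\},$$
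so $K\le C$. This is the upper bound. By (4.8), we also have $K'\le C$ at every scale.

*Step 4: the lower bound.* For $t>0$ let $E=\{|h-\bar h|\ge\gamma\max(t,z)\}$. Outside $\mathcal B$, (4.2) with parameter $t/2$ and (4.5) give
$$\mu(E)\le\frac2t\big(D+Ae^{t/2-\max(t,z)}\big)\le\frac2t\big(D+Ae^{-z/2}\big).$$
By (4.6) and Step 3, $\mathbb E'\mu(E)\le C\gamma^2/t$.

By (4.7), if $\sigma\ne s$, $\sigma h\ge0$ and $E$ fails, then $|h|\le t\gamma$. Consequently
$$F(t\gamma)\ge\mathbb E\pi-\delta-\mathbb P(\mathcal B)-C\gamma^2/t\ge\gamma^2/16$$
for a sufficiently large constant $t\ge1/\gamma_1$. As $\gamma$ ranges over $[\gamma_0,\gamma_1]$, the number $t\gamma$ covers $[t\gamma_0,1]$. This proves the lower bound. ∎

### 4.3. Proof of Theorem 2.2

We first show that the neighbors of a vertex sample any factor set nearly fairly.

**Lemma 4.3.** *Let $\xi$ be a $\{0,1\}$-valued factor with mean $\rho\ge16(\log k)/k$, and let $Y=\sum_{j\in\partial o}\xi_j$. Then*
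$$\mathbb P(Y\le k\rho/2)\le48\,\frac{\log k}{k},\qquad \mathbb E(Y-2k\rho)_+\le3\rho\log k .$$

*Proof.* By Lemma 2.1 with $u=0$, the law of $\xi_{\partial o}$ has relative entropy at most $\ell(\rho)$ with respect to the Bernoulli$(\rho)$ product law $\mathbb P_0$. We apply (4.1) to
$$\varphi_1=\tfrac{k\rho}{16}\,\mathbf 1\{Y\le k\rho/2\},\qquad\varphi_2=(Y-2k\rho)_+ .$$
Chernoff's bound gives $\mathbb E_0(e^{\varphi_1}-1)\le e^{k\rho/16-k\rho/8}$. Also $\mathbb E_0(e^{\varphi_2}-1)\le\mathbb E_0e^{Y-2k\rho}\le e^{(e-3)k\rho}$. Both are at most $e^{-k\rho/16}\le1/k\le\rho$. Hence $\mathbb E\varphi_1$ and $\mathbb E\varphi_2$ are at most $\ell(\rho)+\rho\le3\rho\log k$. ∎

*Proof of Theorem 2.2.* We apply Proposition 4.2 to $(\sigma_o,h_o/\sqrt k)$, with $A=2e^3$ and $\gamma_1=1/2$. Let $\eta$ be the constant it supplies. It suffices to construct a representation at each $\gamma\le1/2$ with $k\gamma^2\ge C_1\log k$, for a large universal $C_1$. The theorem then follows by taking $\gamma_0$ to be a small constant multiple of $m/\sqrt k$.

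The function $q(u)=\mathbb E\operatorname{Var}(\sigma_o\mid\mathcal F_u)$ is continuous (see Appendix B), with $q(0)\ge3/4$ and $q(1)=0$. Choose $u$ with $q(u)=\gamma^2$, and set $\mathcal F=\mathcal F_u$. This gives (i).

Let $\bar h=\mathbb E[h_o\mid\mathcal F]/\sqrt k$. Let $\nu$ be the law of $k^{-1/2}\sum_{j\in\partial o}\tilde\sigma_j$, where the $\tilde\sigma_j$ are independent and have the conditional marginal laws of the $\sigma_j$. By Lemma 2.1 and data processing,
$$\mathbb E\,\mathsf D(\mu\|\nu)\le\mathsf H(\sigma_o\mid\mathcal F)\le\mathbb E\ell(\pi).$$
This gives (ii).

For (iii), let $V=\sum_{j\in\partial o}\operatorname{Var}(\sigma_j\mid\mathcal F)$. Resample the labels $x_i$ with $U_i>u$, and let $\sigma'$ be the resulting configuration. Then $\xi_i=\mathbf 1\{\sigma_i\ne\sigma'_i\}$ is a factor of the enlarged labels. Its mean is $\rho=\gamma^2/2$, and $\mathbb E[Y\mid\mathcal F]=V/2$.

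If $V<k\rho/2$, then $\mathbb P(Y\le k\rho/2\mid\mathcal F)\ge1/2$ by Markov's inequality. If $V>6k\rho$, then $\mathbb E[(Y-2k\rho)_+\mid\mathcal F]\ge k\rho$. Lemma 4.3 therefore gives
$$\mathbb P(V<k\rho/2)\le96\,\frac{\log k}{k},\qquad\mathbb P(V>6k\rho)\le3\,\frac{\log k}{k}.\tag{4.9}$$
Let $\mathcal B$ be the union of these two events. Then $\mathbb P(\mathcal B)\le\eta\gamma^2$ if $C_1$ is large.

Outside $\mathcal B$, the variable $Z$ is a sum of independent centered terms bounded by $b=2/(\gamma\sqrt k)\le1$. Its variance is $V/(k\gamma^2)\in[1/4,3]$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we get $\mathbb Ee^{\pm Z}\le e^3$, and so $\mathbb Ee^{|Z|}\le A$. By the Berry–Esseen theorem, $Z$ is within Kolmogorov distance $2b$ of the Gaussian with the same variance. Finally, $2b\le\eta$ if $C_1$ is large. ∎

## 5. The SK model: Proof of Theorem 2.6

Use the replicas (2.2), and put $h^a=J^a\sigma^a$ and $\chi_N(\varepsilon)=N^{-1}\mathbb E\langle\sigma^1,\sigma^2\rangle$. Expanding in Hermite polynomials for each fixed seed gives
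$$\chi_N(\varepsilon)=\sum_{j\ge0}w_j(1-\varepsilon)^j,\qquad w_j\ge0,\quad\sum_jw_j=1 .$$
Thus $\chi_N$ is continuous and nonnegative, $\chi_N(0)=1$, and
$$1-\chi_N(\varepsilon)\ge\varepsilon\,(1-\chi_N(1)).\tag{5.1}$$
Since $\mathbb Eh_I^2\le\mathbb E\|J\|^2$ is bounded, the laws of $(\sigma_I,h_I)$ are tight.

The next lemma replaces Lemma 2.1.

**Lemma 5.1.** *Suppose that along a sequence of values of $N$, the pair $(\sigma_I,h_I)$ converges in law to $(\sigma,h)$, $\varepsilon_N\to\varepsilon$, and $\chi_N(\varepsilon_N)\to1-q$. Assume that $v=1-(1-\varepsilon)(1-q)>0$. Then $(\sigma,h)$ can be realized with a $\sigma$-field $\mathcal F$ and an $\mathcal F$-measurable $\bar h$ such that*
$$\mathbb E\operatorname{Var}(\sigma\mid\mathcal F)=q,\qquad\mathbb E\,\mathsf D\big(\mu\,\|\,\mathcal N(\bar h,v)\big)\le2\,\mathbb E\ell(\pi).$$
*If $v=1$, one can take $\bar h=0$.*

*Proof.* Along a further subsequence, $(\sigma^a_I,h^a_I)_{a\ge1}$ converges in law to an exchangeable sequence, which we denote by $(s_a,g_a)_{a\ge1}$. Let $\mathcal F$ be generated by its de Finetti measure, and take $(\sigma,h)=(s_1,g_1)$. Then $\mathbb E\operatorname{Var}(\sigma\mid\mathcal F)=1-\mathbb E[s_1s_2]=q$.

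Fix $n$. Let $\Sigma=(\sigma^1,\dots,\sigma^n)$, viewed as an array with rows $\Sigma_i\in\{\pm1\}^n$. Let $Q$ be the law of $(J^1,\dots,J^n)$, and let $P$ be its conditional law given $\Sigma$. Then
$$\mathbb E\,\mathsf D(P\|Q)\le\mathsf H(\Sigma)\le\sum_i\mathsf H(\Sigma_i)\le N\,\mathsf H(\Sigma_I).$$

The measure $Q$ is a product over the pairs $\{i,j\}$, and each pair belongs to two rows. Writing $P_i,Q_i$ for the marginals on the $i$th rows, we have Shearer's inequality
$$\sum_i\mathsf D(P_i\|Q_i)\le2\,\mathsf D(P\|Q).$$
To see this, expand every term by the chain rule in one fixed order of the pairs. By convexity, each summand on the left increases when we condition on all earlier pairs.

For a fixed value of $\Sigma$, the vector $(h_i^a)_{a\le n}$ is a function of the $i$th rows. Under $Q_i$ it is a centered Gaussian with covariance
$$\Gamma^{(i)}_{ab}=(1-\varepsilon_N\mathbf 1_{a\ne b})\,\frac1N\sum_{j\ne i}\sigma^a_j\sigma^b_j .$$
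By overlap concentration, $\Gamma^{(I)}$ converges in probability to the matrix $\Gamma$ with diagonal entries $1$ and off-diagonal entries $1-v$. Data processing and lower semicontinuity of relative entropy now give
$$\mathsf D\big(\operatorname{law}(s_{\le n},g_{\le n})\,\big\|\,\operatorname{law}(s_{\le n})\otimes\mathcal N(0,\Gamma)\big)\le2\,\mathsf H(s_{\le n}).\tag{5.2}$$

Let $\mu_j$ be the conditional law of $g_j$ given $(s_a,g_a)_{a<j}$. Let $\nu_j$ be the conditional law of the $j$th coordinate of $\mathcal N(0,\Gamma)$, given that the earlier coordinates equal $g_{<j}$. By the chain rule and convexity, the left side of (5.2) is at least $\sum_{j\le n}\mathbb E\,\mathsf D(\mu_j\|\nu_j)$.

Martingale convergence gives $\mu_j\to\mu$ weakly, almost surely. The Gaussian $\nu_j$ has mean and variance
$$\frac{(1-v)\sum_{a<j}g_a}{v+(j-1)(1-v)},\qquad v+\frac{v(1-v)}{v+(j-1)(1-v)} .$$
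So $\nu_j\to\mathcal N(\bar h,v)$ almost surely, where $\bar h=\mathbb E[h\mid\mathcal F]$ if $v<1$, and $\bar h=0$ if $v=1$. Lower semicontinuity and Fatou's lemma give
$$\liminf_j\mathbb E\,\mathsf D(\mu_j\|\nu_j)\ge\mathbb E\,\mathsf D(\mu\|\mathcal N(\bar h,v)).$$

Finally, let $\pi_n$ be the frequency of the less common sign among $s_1,\dots,s_n$. Conditioning on the number of plus signs gives $\mathsf H(s_{\le n})\le\log(n+1)+n\,\mathbb E\ell(\pi_n)$. Also $\pi_n\to\pi$ almost surely. Divide (5.2) by $n$ and let $n\to\infty$. ∎

*Proof of Theorem 2.6.* We may assume $\delta\le1/8$, by taking $C\ge8$. Consider any subsequence along which $(\sigma_I,h_I)$ converges in law to some $(\sigma,h)$ and $\chi_N(1)$ converges to some $1-q_1$. Then $\mathbb P(\sigma h<0)\le\delta$.

First apply Lemma 5.1 with $\varepsilon_N=1$. Here $v=1$ and $\nu=\mathcal N(0,1)$. With $D$ and $d$ as in Section 4.2.2, (4.3) gives $\pi\ge1/4-D-d$. Taking expectations, we get $3\ell(\mathbb E\pi)\ge1/8$. Define $\gamma_1\in(0,1)$ by $3\ell(\gamma_1^2)=1/8$. Then $q_1\ge2\,\mathbb E\pi\ge2\gamma_1^2$, so $1-\chi_N(1)\ge\gamma_1^2$ for large $N$ in the subsequence.

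Now let $0<\gamma\le\gamma_1$. Choose $\varepsilon_N$ with $1-\chi_N(\varepsilon_N)=\gamma^2$. By (5.1), $\varepsilon_N\le\gamma^2/\gamma_1^2$. Apply Lemma 5.1 along a subsequence on which $\varepsilon_N$ converges. Then
$$1\le v/\gamma^2\le1+\gamma_1^{-2}.$$
This is an $(A,\eta)$-representation at scale $\gamma$ for every $\eta>0$, with $\mathcal B=\emptyset$ and the universal constant $A=2\exp((1+\gamma_1^{-2})/2)$.

Proposition 4.2 gives the required bounds for $(\sigma,h)$, with universal constants. They pass to the sequence by the portmanteau theorem, using the closed set $\{|h|\le\gamma\}$ for the upper bound and the open set $\{|h|<\gamma\}\supset\{|h|\le\gamma/2\}$ for the lower bound. Every subsequence has a further subsequence of the kind considered, so the theorem follows. ∎

## 6. Consensus and synchronous updates

*Proof of Theorem 2.4.* Let $\sigma\le\sigma'$ be the final states for the biases $0$ and $\theta$, built from the same labels. Let $h,h'$ be their fields. The factor $\xi_i=\mathbf 1\{\sigma_i\ne\sigma'_i\}$ has mean $\rho=\mathbb E\sigma'_o/2$. Suppose that $\sigma'$ is not identically $+1$. By Lemma 1.2, $\rho\le2/\sqrt k$.

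Assume for a contradiction that $k\rho\ge C_1\log k$, where $C_1$ is a large constant. Theorem 2.2 applies to $\sigma$ with $m=k\rho/2\le\sqrt k$. Since the law of $h_o$ is symmetric and $h_o\ne0$,
$$\mathbb P(-m\le h_o<0)\ge ck\rho^2/8 .$$
Let $Y=\sum_{j\in\partial o}\xi_j$, so that $h'_o=h_o+2Y$. If $-m\le h_o<0$ and $Y>k\rho/2$, then $h'_o>0$, and hence $\xi_o=1$. Lemma 4.3 gives
$$ck\rho^2/8\le\rho+48(\log k)/k\le(1+48/C_1)\rho .$$
This is impossible for large $C_1$. ∎

*Proof of Proposition 2.5.* Let $t=C_1\log k$ with $C_1$ a large constant, and let $\gamma=m/(t\sqrt k)$. By taking $C$ large we may assume $k\gamma^2\ge48\log k$.

Let $q_a(u)=\mathbb E\operatorname{Var}(\sigma^a_o\mid\mathcal F_u)$. Choose $u$ with $\max_aq_a(u)=\gamma^2$. The argument is symmetric in the two parities, so suppose the maximum is attained at $a=0$.

Put $h=k^{-1/2}\sum_{j\in\partial o}\sigma^1_j$. Define $\bar h,\mu,\nu,V$ from $\sigma^1$ as in Section 4.3. Lemma 2.1 gives
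$$\mathbb E\,\mathsf D(\mu\|\nu)\le\ell(\gamma^2)\le2\gamma^2\log k .$$
The disagreement set of two conditionally independent copies of $\sigma^1$ has density at most $\rho=\gamma^2/2$. Add independent random vertices to make its density exactly $\rho$. The proof of the second bound in (4.9) then gives $\mathbb P(V>6k\rho)\le\gamma^2/16$.

When $V\le6k\rho$, the bound (4.5) holds with $A=2e^3$. Hence (4.2), with parameter $t/2$, gives
$$\mathbb P(|h-\bar h|\ge t\gamma)\le\frac{\gamma^2}{16}+\frac2t\big(2\gamma^2\log k+Ae^{-t/2}\big)\le\frac{\gamma^2}{8}.$$
On the other hand, $\sigma^0_o=\operatorname{sign}(h)$ differs from the sign $s$ of $\bar h$ with probability at least $q_0(u)/4=\gamma^2/4$. On that event $|h|\le|h-\bar h|$, by (4.7). So $\mathbb P(|h|\le t\gamma)\ge\gamma^2/8$, which is the claim. ∎

## Appendix A. Proofs of the preliminary results

*Proof of Lemma 1.1.* This is the energy argument of [17]. Let $\delta(t)=\mathbb P(\sigma_o(t)h_o(t)<0)$. An update at $o$ raises $\sigma_oh_o$ by $2|h_o|$ if $o$ is unstable, and otherwise leaves it unchanged. By symmetry, updates at the neighbors contribute the same amount in expectation. Thus
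$$\frac{d}{dt}\mathbb E[\sigma_oh_o]=4\,\mathbb E\big[|h_o|;\,\sigma_oh_o<0\big]\ge4\delta(t).$$
Since $|\sigma_oh_o|\le k$, the function $\delta$ is integrable. It is also Lipschitz, so it tends to zero. For odd $k$, $\delta(t)$ is the expected flip rate at $o$. Hence there are finitely many flips, and the limit has no unstable vertex. ∎

*Proof of Lemma 1.2.* For a factor on $\mathbb T_k$, the correlation between neighboring values is at most $2\sqrt{k-1}/k$ [3]. Suppose $\rho=\mathbb P(\sigma_o=-1)\in(0,1)$. For $j\in\partial o$, stability and the correlation bound give
$$\tfrac12\le\mathbb P(\sigma_j=-1\mid\sigma_o=-1)\le\rho+2/\sqrt k .$$
So $\mathbb E\sigma_o\le4/\sqrt k$. Apply the same argument to $-\sigma$. ∎

## Appendix B. Proof of the cavity inequality

Suppose first that $\xi_i$ depends only on the labels within a fixed distance of $i$. For a finite vertex set $W$ and a vertex $y$, define
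$$\iota(W,y)=\mathbb E\Big[\mathbf 1\{U_y>u\}\ \mathsf I\big(\xi_W;x_y\,\big|\,(x_z)_{z:\,U_z<U_y}\big)\Big],$$
where the conditional mutual information $\mathsf I$ is computed with $(U_i)$ fixed. For given $W$, only finitely many $y$ contribute. Revealing the labels in increasing order of $U$ gives
$$\mathsf H(\xi_W\mid\mathcal F_u)=\sum_y\iota(W,y).$$

The quantity $\iota(W,y)$ is nondecreasing in $W$. By invariance, $\iota(\{j\},y)=g(r)$ depends only on the distance $r$ from $j$ to $y$. Deleting $o$ leaves $k$ disjoint branches. The branch of $j\in\partial o$ has $(k-1)^r$ vertices at distance $r$ from $j$. For $y$ in this branch, use $\iota(\partial o,y)\ge\iota(\{j\},y)$. Then
$$\begin{aligned}\mathsf H(\xi_{\partial o}\mid\mathcal F_u)&\ge k\sum_{r\ge0}(k-1)^rg(r)\\&\ge(k-1)\Big[g(0)+\sum_{r\ge1}k(k-1)^{r-1}g(r)\Big]=(k-1)\,\mathsf H(\xi_o\mid\mathcal F_u).\end{aligned}$$
Since $\mathsf H(\xi_j\mid\mathcal F_u)=\mathsf H(\xi_o\mid\mathcal F_u)$ for every $j$, this is Lemma 2.1.

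For a general factor, let $\xi^R_i$ be the most likely value of $\xi_i$ given the labels within distance $R$ of $i$. Break ties by a fixed order of the values. Then $\xi^R$ is a factor, and $\mathbb P(\xi^R_o\ne\xi_o)\to0$. By Fano's inequality all the conditional entropies converge, which proves the lemma.

For real-valued $\xi$, the function $u\mapsto\mathbb E\operatorname{Var}(\xi^R_o\mid\mathcal F_u)$ is a polynomial. It converges uniformly to $u\mapsto\mathbb E\operatorname{Var}(\xi_o\mid\mathcal F_u)$, which is therefore continuous. ∎

## Appendix C. Proof of Proposition 2.7

Let $J^<$ retain the entries $J_{ij}$ for which $j$ lies in an earlier block than $i$, and be zero elsewhere. If a sweep takes $\sigma$ to $\sigma'$, the fields used in the updates are
$$g(\sigma,\sigma')=J\sigma+J^<(\sigma'-\sigma).$$

For fixed $\sigma,\sigma'$, the coordinate $g_i$ is $\mathcal N(0,1-1/N)$ and depends only on row $i$ of $J$. Finner's inequality [10] states that $\mathbb E\prod_if_i\le\prod_i(\mathbb Ef_i^2)^{1/2}$ for nonnegative $f_i$, provided each underlying independent variable enters at most two of them. For $s\in(0,1)$, apply it with $f_i=s^{-1/2}$ if $|g_i|\le s$, and $f_i=1$ otherwise. Then $\mathbb Ef_i^2\le3$.

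Put $w(s)=6/\log(1/s)$. Markov's inequality and a union bound show that, except with probability $4^N3^{N/2}e^{-3N}\to0$,
$$\#\{i:|g_i(\sigma,\sigma')|\le s\}\le w(s)N\qquad\text{for all }\sigma,\sigma'.\tag{C.1}$$
Standard Gaussian norm bounds also give, with probability tending to one, that $\|J\|\le3$, $\|J^<\|\le3$, and every diagonal block has norm at most $3/\sqrt B$. Call $J$ *good* if it satisfies these bounds and (C.1), for the finitely many values of $s$ used below.

*Overlap concentration.* Run the algorithm on two good matrices at Frobenius distance at most $r$. Suppose the states differ in at most $\alpha N$ sites before a block update. Their field vectors are then within distance $(r+6\sqrt\alpha)\sqrt N$. After the update they differ in at most
$$\big(\alpha+w(s)+(r+6\sqrt\alpha)^2/s^2\big)N$$
sites.

Fix $\beta>0$. Choosing the parameters backward through the $Bt$ updates, we find $r>0$ and finitely many values of $s$, all independent of $N$, such that the two outputs differ in at most $\beta N$ sites.

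Regard the overlap of $\sigma^1$ and $\sigma^2$ as a function of the standard Gaussian variables defining $J^0,W^1,W^2$. On the set where $J^1$ and $J^2$ are good, it changes by at most $4\beta$ between points at distance at most $r\sqrt N/2$. By the Gaussian isoperimetric inequality, it lies within $4\beta$ of its median with probability tending to one, uniformly in $\varepsilon$. Since $\beta$ is arbitrary, the algorithm is overlap concentrated.

*Few unstable spins.* For good $J$, the function $\frac12\langle\sigma,J\sigma\rangle$ lies in $[-3N/2,3N/2]$. A block update that flips a set $S$ raises it by at least $2\sum_{i\in S}|g_i|-6|S|/\sqrt B$. Let $\alpha_t$ be the fraction of spins flipped in the sweep starting from $\sigma(t)$. Summing over $T$ sweeps and using (C.1),
$$\frac1T\sum_{t<T}\alpha_t\le w(s)+\frac1s\Big(\frac{3}{2T}+\frac{3}{\sqrt B}\Big).$$
Letting $B,T\to\infty$ and then $s\to0$ shows that this average tends to zero.

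A site that is unstable in $\sigma(t)$ either flips during the sweep, or has $|g_i|\le s$, or has $|g_i-h_i(t)|>s$. Since $\|g-h(t)\|^2\le36\alpha_tN$, the unstable fraction is at most $\alpha_t+w(s)+36\alpha_t/s^2$. Average over $t$, let $N\to\infty$, then $B,T\to\infty$, and finally $s\to0$. ∎
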